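\documentclass[10pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=$(\roman*)$,ref=\roman*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
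\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\begin{document}
\title[Non-liftability of excellent regular rings]{Restricted power series and\\ non-liftability of excellent regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth algebras over a perfect field of characteristic $p$ lift to characteristic zero, and so do complete regular local rings. We show that regular rings do not lift in general. For every prime $p$, we construct an excellent Henselian regular local ring of dimension two that lifts neither to $\ZZ/p^2$ nor to characteristic zero, even after ramification. Dimension two is the smallest possible. More generally, we attach such a ring to every configuration of points and lines in the projective plane, and show that the ring and the configuration have the same lifting behavior up to a flat extension of the base. Consequently, for every $e \ge 1$, there is an excellent regular local ring that lifts modulo $p^e$ but not modulo $p^{e+1}$. The strategy resembles Datta and Murayama's construction of Tate algebras that are not Frobenius split.
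\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}
Let $k$ be a perfect field of characteristic $p>0$, and let $(A,\fm_A)$ be a Noetherian local ring with residue field $k$. A \textsl{lift} of a $k$-algebra $R$ over $A$ is a flat $A$-algebra $\wt R$ together with a $k$-algebra isomorphism $\wt R/\fm_A\wt R\cong R$. Lifts of schemes are defined in the same way. Serre showed that smooth projective varieties need not lift to characteristic zero \cite{Ser61}. Deligne and Illusie showed that a lift over the length two Witt vectors $W_2(k)$ already has strong consequences for de Rham cohomology \cite{DI87}.

The familiar failures of liftability are caused either by global geometry or by singularities. Indeed, smooth $k$-algebras lift over $W(k)$ \cite[Thm.\ 6]{Elk73}. So do complete regular local $k$-algebras, by Cohen's structure theorem. Moreover, every regular $k$-algebra is a filtered colimit of smooth ones, by Popescu's theorem \cite{Pop86}. These facts lead to the regular affine case of the lifting problem.

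\begin{question}\label{ques}
Let $R$ be a regular Noetherian $k$-algebra. Does $R$ lift over $W_2(k)$, or over some ring of characteristic zero? Does it at least do so when $R$ is excellent and local?
\end{question}

\noindent To our knowledge, neither part had been answered. Our main result answers both in the negative.

\begin{thmA}
For every perfect field $k$ of characteristic $p>0$ and every integer $n\ge2$, there exists an excellent Henselian regular local $k$-algebra of dimension $n$ that has no lift over any Noetherian local ring $A$ with residue field $k$ and $pA\neq0$.
\end{thmA}

In particular, such a ring is not the reduction modulo $p$ of an unramified regular local ring, although its completion is. The bound $n\ge2$ is sharp, because regular $k$-algebras of dimension at most one are unobstructed (Proposition \ref{prop:positive}).

Theorem A should be compared with three earlier results. First, Zdanowicz studied non-liftable affine schemes of finite type over $k$ \cite{Zda18}, and these are necessarily singular. Second, Achinger and Zdanowicz constructed a smooth projective threefold that lifts over no ring with $pA\ne0$ \cite[\S3]{AZ17}, but its affine open subsets all lift. Third, Datta and Murayama constructed excellent regular rings that are not Frobenius split \cite[Thm.\ A]{DM23}. Frobenius split rings lift over $W_2(k)$, by an argument of Bhatt (see \cite[\S3]{Zda18} and Remark \ref{rem:split}), so non-splitting is necessary for a counterexample to Question \ref{ques}. It is not sufficient, since the one-dimensional examples in \cite{DM23} do lift. Theorem A shows that ``Frobenius split'' cannot be weakened to ``$F$-pure'' in this lifting theorem, even for excellent regular rings.

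\medskip
We deduce Theorem A from a criterion that reduces the liftability of certain regular rings to linear algebra. A \textsl{configuration} is a finite set of points and lines in $\PP^2_k$ whose points span the plane. A lift of a configuration is required to preserve all incidences (Definition \ref{def:config}).

\begin{thmB}
For every configuration $\cC$, there exists an excellent Henselian regular local $k$-algebra $R_\cC$ of dimension two with the following properties for every Artinian local ring $A$ with residue field $k$:
\begin{enumerate}
\item If $\cC$ lifts over $A$, then $R_\cC$ lifts over $A$.
\item If $R_\cC$ lifts over $A$, then $\cC$ lifts over some Artinian local ring that is faithfully flat over $A$.
\end{enumerate}
\end{thmB}

\noindent Theorem A follows by applying Theorem B to the configuration of all points and lines defined over $\FF_p$, which is also the source of the example in \cite{AZ17}. Using instead Lee and Vakil's form of Mn\"ev's universality theorem \cite{LV13}, we can prescribe the order at which lifting fails, in the spirit of Vakil's Murphy's law \cite{Vak06}.

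\begin{corC}
Suppose that $k$ is algebraically closed. For every integer $e\geq1$, there exists an excellent Henselian regular local $k$-algebra of dimension two that lifts over an Artinian local ring $A$ with residue field $k$ if and only if $p^eA=0$.
\end{corC}

\medskip
The strategy behind Theorem B resembles that of \cite[Thm.\ B]{DM23}. There, a Frobenius splitting of a Tate algebra is restricted to the constants. The resulting functional is forced to be continuous, because infinitely many constants can be packed into one restricted power series, on which the splitting must also be defined. The constants are then chosen so that no continuous functional exists.

We apply two analogous steps to lifts. We build into the differentials of $R_\cC$ a family of restricted power series in $x$ and $y$, each of which specializes, along uncountably many lines through the origin, to series in $x$ alone. A lift of $R_\cC$ must lift all these series compatibly. We show that this forces a lift of the linear algebra carried by their coefficients, and we then choose coefficients for which no lift exists. The role of continuity is played by genericity: the lifts of suitably chosen series are algebraically independent, and can therefore be moved separately by field embeddings.

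Several other ingredients have classical models. Uncountable cardinals were used to produce nonzero higher extensions of flat modules by Osofsky \cite{Oso68} and Gruson \cite{Gru73}. The encoding of subspaces by divisibility conditions goes back to Butler \cite{But65}, and the use of transcendentals to make a module rigid goes back to Corner \cite{Cor63}.

\subsection*{Organization of the paper}
Section \ref{sect:review} collects standard facts on flatness and deformations. In Section \ref{sect:construction}, we construct $R_\cC$ and show that it is excellent and regular. We prove Theorem B in Section \ref{sect:criterion}. Theorem A and Corollary C are deduced in Section \ref{sect:examples}, where we also explain why dimension two is needed.

\subsection*{Notation}
Rings are commutative and unital, and $k$ is always a perfect field of characteristic $p>0$. For a module $N$ and a set $J$, we write $N^J$ for the direct product and $N^{(J)}$ for the direct sum. The cotangent complex is denoted by $\LL$. We work in ZFC.

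\section{A review of flatness and lifting}\label{sect:review}
The material in this section is standard.

\begin{convention}\label{conv}
Unless otherwise stated, $A$ is an Artinian local ring with residue field $k$. It is canonically a $W(k)$-algebra. For a perfect field $K\supseteq k$, we set
\[
A_K\coloneqq W(K)\otimes_{W(k)}A.
\]
This is an Artinian local ring that is flat over $A$, with maximal ideal $\fm_AA_K$ and residue field $K$. It is functorial in $K$, takes field embeddings to injections, and commutes with filtered unions. The Teichm\"uller lift of $z\in K$ is denoted by $[z]$.
\end{convention}

\begin{lemma}\label{lem:flat}
Let $T$ be a ring, and let $I\subseteq T$ be a nilpotent ideal.
\begin{enumerate}
\item\label{flat:nak} A family of elements of a $T$-module $N$ that generates $N/IN$ also generates $N$.
\item\label{flat:free} Suppose that $T$ is Artinian local with maximal ideal $I$ and that $N$ is flat. Then $N$ is free, and every family that is linearly independent in $N/IN$ is part of a basis of $N$.
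\item\label{flat:derived} If $N$ is a bounded above complex and $N\Lotimes_TT/I$ is a flat $T/I$-module in degree zero, then $N$ is a flat $T$-module in degree zero.
\item\label{flat:fiber} Suppose that $T$ is a flat $A$-algebra. If a $T$-module $N$ is flat over $A$ and $N/\fm_AN$ is flat over $T/\fm_AT$, then $N$ is flat over $T$.
\end{enumerate}
\end{lemma}

\begin{proof}[Indication of proof]
Part $(\ref{flat:nak})$ is Nakayama's lemma, and $(\ref{flat:free})$ is \cite[Thm.\ 7.10]{Mat89} together with its proof. In $(\ref{flat:derived})$, the complex $N\Lotimes_TN'$ lies in degree zero for every $T/I$-module $N'$. The same then holds for every $T$-module $N'$, by the $I$-adic filtration. Part $(\ref{flat:fiber})$ follows from $(\ref{flat:derived})$, since $N\Lotimes_TT/\fm_AT=N\Lotimes_Ak$.
\end{proof}

The next lemma supplies the linear functionals that we will need.

\begin{lemma}\label{lem:matlis}
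Let $T$ be a complete Noetherian local ring. If $N$ is a flat $T$-module and $N'$ is a finitely generated $T$-module, then $\Ext^1_T(N,N')=0$.
\end{lemma}

\begin{proof}
Let $(-)^\vee$ denote Matlis duality. Since $N'\cong N'^{\vee\vee}$, we have $\Ext^1_T(N,N')\cong\Tor_1^T(N,N'^\vee)^\vee=0$.
\end{proof}

We use the following properties of the cotangent complex \cite[Chs.\ II--III]{Ill71}. It commutes with filtered colimits and with Tor-independent base change, and it is the module of differentials for a smooth algebra. Given a $T$-algebra $T'$ and a square-zero extension of $T$-algebras $U'\to U$ with kernel $I$, the obstruction to lifting a $T$-algebra map $T'\to U$ to $U'$ lies in $\Ext^1_{T'}(\LL_{T'/T},I)$. Finally, if $I\subseteq A$ is an ideal with $\fm_AI=0$, then the obstruction to extending a lift of a $k$-algebra $R$ from $A/I$ to $A$ lies in $\Ext^2_R(\LL_{R/k},R\otimes_kI)$.

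\begin{definition}\label{def:config}
Let $V\coloneqq k^3$. A \textsl{configuration} is a finite set $\cC$ of subspaces of $V$, of dimension one (the \textsl{points}) or two (the \textsl{lines}), such that the points span $V$. An \textsl{incident pair} $(c,d)$ consists of a point $c$ and a line $d$ with $c\subseteq d$.

Let $T$ be a local ring whose residue field $K$ contains $k$. A \textsl{lift of $\cC$ over $T$} is a family of free direct summands $\wt c\subseteq T^3$, indexed by $c\in\cC$, such that $\wt c$ reduces to $c\otimes_kK$ and such that $\wt c\subseteq\wt d$ for every incident pair $(c,d)$.
\end{definition}

\section{Excellent regular rings attached to configurations}\label{sect:construction}
Fix a configuration $\cC$. We first encode $\cC$ in a flat module $M$, and then construct a regular ring whose module of differentials is extended from $M$.

\subsection{A module of restricted power series}
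For each $c\in\cC$, choose a set $S_c$ of indeterminates of cardinality $\aleph_2$, and let $S$ be the disjoint union of these sets. We set
\[
B\coloneqq k(S)[x,y]_{(x,y)},\qquad \fm\coloneqq(x,y)B,\qquad Q\coloneqq\operatorname{Frac}(B).
\]
For $s\in S_c$, let $V_s\coloneqq c\subseteq V$ and
\[
\ell_s\coloneqq\begin{cases}y-sx&\text{if $c$ is a point,}\\ sx&\text{if $c$ is a line.}\end{cases}
\]
Let $J\coloneqq\{(m,a)\in\ZZ^2:1\le a\le m\}$. For an element $z$ of any ring, consider the sequence
\[
u(z)\coloneqq\bigl(z^{ap^m}\bigr)_{(m,a)\in J}.
\]
The entries of $u(\ell_s)$ tend to zero $\fm$-adically, so $u(\ell_s)$ may be viewed as a restricted power series in $\ell_s$ with coefficients in $k^{(J)}$. The exponents are chosen for two reasons. The factor $p^m$ makes $u(z)-u(z')$ tend to zero $(z-z')$-adically. The factor $a$ gives the following independence property.

\begin{lemma}\label{lem:vandermonde}
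Let $T$ be an $\FF_p$-algebra, and let $z_1,\ldots,z_r\in T$ be units whose pairwise differences are units. Let $w_1,\ldots,w_r$ be elements of a $T$-module. If $\sum_iz_i^{ap^m}w_i=0$ for all but finitely many $(m,a)\in J$, then $w_i=0$ for every $i$.
\end{lemma}

\begin{proof}
Fix $m\gg0$. The matrix $(z_i^{ap^m})_{1\le a,i\le r}$ has determinant $\pm\prod_iz_i^{p^m}\prod_{i<j}(z_i-z_j)^{p^m}$, which is a unit.
\end{proof}

\begin{definition}\label{def:M}
Let $\Pi\coloneqq(B^3)^J$ and $\Pi_0\coloneqq(B^3)^{(J)}$, where we identify $B^3$ with $V\otimes_kB$. We define
\[
M\coloneqq\Bigl\{g\in\Pi: bg\in\Pi_0+\sum_{s\in S}B\cdot\bigl(V_s\otimes u(\ell_s)\bigr)\ \text{for some nonzero } b\in B\Bigr\}.
\]
\end{definition}

To describe $M$ locally, we set
\[
C\coloneqq\Pi/\Pi_0,\qquad D\coloneqq M/\Pi_0,\qquad H\coloneqq\bigoplus_{s\in S}V_s.
\]
The module $C$ is a filtered colimit of products of copies of $B$, and hence is flat. The map
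\[
H\otimes_kQ\longrightarrow C\otimes_BQ,\qquad(w_s)_s\longmapsto\sum_sw_s\otimes u(\ell_s)
\]
is injective by Lemma \ref{lem:vandermonde}. We regard it as an inclusion, so that $D=C\cap(H\otimes_kQ)$. For a height one prime $P$ of $B$, we define a $k$-subspace of $H$ by
\begin{equation}\label{eq:Z}
Z_P\coloneqq\Bigl\{(w_s)_s\in H:\sum_{\ell_s\equiv z\bmod P}w_s=0\ \text{in $V$ for every nonzero }z\in B/P\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:local}
For every height one prime $P$ of $B$, we have $D_P=H\otimes_kB_P+Z_P\otimes_kQ$.
\end{lemma}

\begin{proof}
Write $P=(\pi)$. If $z\equiv z'\bmod P$, then $z^{ap^m}\equiv z'^{ap^m}\bmod P^{p^m}$. Hence the sequence attached to an element of $Z_P$ lies in $\Pi_0+\pi^n\Pi$ for every $n$. This shows that $Z_P\otimes_kQ\subseteq C_P$, and proves the inclusion $\supseteq$.

For the other inclusion, choose a complement $Y$ of $Z_P$ in $H$. It suffices to show that if $w\in Y\otimes_kB_P$ lies in $\pi^nC_P$, then $w\in Y\otimes_k\pi^nB_P$. For each nonzero $z\in B/P$, let $w_z\in B_P^3$ be the sum of the components $w_s$ with $\ell_s\equiv z$, and choose a representative $\hat z\in B$ of $z$. By the congruence above,
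\[
\sum_z\hat z^{\,ap^m}w_z\equiv0\pmod{\pi^n}
\]
for all but finitely many $(m,a)$. Lemma \ref{lem:vandermonde}, applied over $B_P/\pi^nB_P$, shows that $w_z\in\pi^nB_P^3$ for every $z$. The $k$-linear map $Y\to\bigoplus_zV$ given by these sums is injective, hence split. Thus $w\in Y\otimes_k\pi^nB_P$.
\end{proof}

Incidences in $\cC$ are now visible in the fibers of $M$.

\begin{lemma}\label{lem:fiber}
Let $(c,d)$ be an incident pair, and let $s\in S_c$ and $t\in S_d$. Let $B\to K$ be a map to a field with kernel
\[
P=(\ell_s-\ell_t)=\bigl(y-(s+t)x\bigr).
\]
Then $M\otimes_BK$ is spanned by the images of $\Pi_0$ and of the spaces $V_r\otimes u(\ell_r)$ with $r\in S\smallsetminus\{s\}$.
\end{lemma}

\begin{proof}
The submodule $Z_P\otimes_kQ$ of $D_P$ is divisible, so it maps to zero in $D\otimes_BK$. By Lemma \ref{lem:local}, the space $D\otimes_BK$ is therefore spanned by the image of $H/Z_P$. For $v\in c$, the element of $H$ with component $v$ at $s$ and component $-v$ at $t$ lies in $Z_P$. Hence the summand $V_s$ can be omitted.
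\end{proof}

\subsection{The ring $R_\cC$}
The next lemma says that $M$ is flat and Mittag-Leffler in the sense of Raynaud and Gruson \cite{RG71}. We include a direct proof of the form that we need.

\begin{lemma}\label{lem:ML}
The module $M$ is a filtered union of finitely generated free submodules such that the inclusions between them are split. In particular, $M$ is flat.
\end{lemma}

\begin{proof}
Call a submodule $G\subseteq\Pi$ \textsl{saturated} if $\Pi/G$ is torsion-free. Since $M$ is saturated, it is the filtered union of the family $\mathcal G$ of its saturated submodules of finite rank. Each $G\in\mathcal G$ embeds into a finite product of copies of $B$, and so is finitely generated. Since $G/xG$ embeds into $\Pi/x\Pi$, the sequence $x,y$ is regular on $G$. Thus $G$ is free, by the Auslander--Buchsbaum formula.

Fix $G_0\in\mathcal G$, and write $(-)^*=\Hom_B(-,B)$. For a prime $P\ne\fm$, the map $G_0/PG_0\to\Pi/P\Pi$ is injective, because $P$ is principal. Hence the coordinate functions of $\Pi$ generate a submodule of finite colength in $G_0^*$. For every $G\supseteq G_0$ in $\mathcal G$, the image $I_G$ of $G^*\to G_0^*$ contains this submodule. There is therefore a module $G_1\supseteq G_0$ in $\mathcal G$ such that $I_G=I_{G_1}$ for all $G\supseteq G_1$.

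Choose a basis $\phi_1,\ldots,\phi_n$ of $G_1^*$ such that $\phi_1,\ldots,\phi_r$ restrict to a minimal generating set of $I_{G_1}$ and the remaining $\phi_i$ vanish on $G_0$. Let $g_1,\ldots,g_n$ be the dual basis, and let $G'$ be the span of $g_1,\ldots,g_r$. Then $G_0\subseteq G'$. Given $G\supseteq G_1$ in $\mathcal G$, choose $\psi_1,\ldots,\psi_r\in G^*$ with $\psi_i=\phi_i$ on $G_0$. On $G_0$, we then have
\[
\phi_i=\sum_{j\le r}\psi_i(g_j)\,\phi_j.
\]
By minimality, the matrix $(\psi_i(g_j))_{i,j\le r}$ is the identity modulo $\fm$. Hence $G'$ is a direct summand of $G$. It follows that $G'$ is a direct summand of every finitely generated submodule of $M$ containing it. The submodules $G'$ obtained in this way form the required family.
\end{proof}

\begin{definition}
The ideal $\fm\Sym_B(M)$ is prime, since the quotient by it is a polynomial ring over $k(S)$. Let $R^\circ$ be the localization of $\Sym_B(M)$ at this prime. We define $R_\cC$ to be the Henselization of $R^\circ$.
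\end{definition}

\begin{proposition}\label{prop:ring}
The ring $R=R_\cC$ has the following properties:
\begin{enumerate}
\item\label{ring:reg} $R$ is a Henselian regular local ring with regular system of parameters $x,y$. Its residue field $\kappa$ is purely transcendental over $k(S)$.
\item\label{ring:exc} $R$ is excellent.
\item\label{ring:cot} $\LL_{R/k[S,x,y]}$ is the flat module $M\otimes_BR$ in degree zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ run over the family in Lemma \ref{lem:ML}, and let $R_G$ be the localization of $\Sym_B(G)$ at $\fm\Sym_B(G)$. Then $R^\circ$ is the filtered colimit of the rings $R_G$. Each $R_G$ is essentially of finite type over $k(S)$ and has maximal ideal $(x,y)$. Each transition map is a local map to a localization of a polynomial algebra.

A filtered colimit of Noetherian local rings, along flat local maps under which maximal ideals generate maximal ideals, is Noetherian and is flat over each term \cite[$0_{\mathrm{III}}$, Lem.\ 10.3.1.3]{EGA}. Thus $R^\circ$ is Noetherian and flat over $B$, with maximal ideal $(x,y)$. It is therefore regular of dimension two. Its residue field is the fraction field of $\Sym_{k(S)}(M/\fm M)$. These properties pass to the Henselization, proving $(\ref{ring:reg})$.

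For $(\ref{ring:exc})$, let $\widehat R$ be the completion of $R^\circ$. The map $R_G\to\widehat R$ is flat and local. Its closed fiber is the field $\kappa$, which is separable over the residue field of $R_G$. Andr\'e's theorem \cite{And74} says that a flat local map of Noetherian local rings with quasi-excellent source and geometrically regular closed fiber is regular. Hence $R_G\to\widehat R$ is regular.

Now let $\fp$ be a prime of $R^\circ$, and let $E$ be a finite field extension of $\kappa(\fp)$. Write $\fp_G=\fp\cap R_G$. For large $G$, we have $\fp=\fp_GR^\circ$ and $E=\kappa(\fp)\otimes_{\kappa(\fp_G)}E_G$, where $E_G$ is a finite field extension of $\kappa(\fp_G)$. Then $\widehat R\otimes_{R^\circ}E$ is a localization of the regular ring $\widehat R\otimes_{R_G}E_G$. This shows that $R^\circ$ has geometrically regular formal fibers. A regular local ring with this property is excellent \cite[Thms.\ 75 and 76]{Mat80}, and so is its Henselization \cite[IV, Cor.\ 18.7.6]{EGA}.

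Finally, $\Sym_B(M)$ is a filtered colimit of polynomial $B$-algebras, so its cotangent complex over $B$ is $M\otimes_B\Sym_B(M)$. Since $k[S,x,y]\to B$ and $\Sym_B(M)\to R$ are ind-\'etale, $(\ref{ring:cot})$ follows.
\end{proof}

\section{A criterion for liftability}\label{sect:criterion}
We now prove Theorem B for the ring $R_\cC$. Part $(ii)$ is the only part needed for Theorem A, and we treat it first.

\subsection{From lifts of the ring to lifts of the configuration}
The cardinal $\aleph_2$ enters only through the following variant of the $\Delta$-system lemma.

\begin{lemma}\label{lem:delta}
Let $\Sigma$ be a set, and let $\cK$ be a family of countable subsets of $\Sigma$ that covers $\Sigma$ and is stable under countable unions. Let $(S_c)_{c\in\cC}$ be finitely many subsets of $\Sigma$, each of cardinality at least $\aleph_2$. Then there exist sets $X_0$ and $X_c\supseteq X_0$ in $\cK$, and elements $s_c\in S_c\cap(X_c\smallsetminus X_0)$, such that the sets $X_c\smallsetminus X_0$ are pairwise disjoint.
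\end{lemma}

\begin{proof}
For each $s\in\Sigma$, choose $Y(s)\in\cK$ containing $s$. Call $X\in\cK$ \textsl{good} if, for every $c$ and every countable set $Z\subseteq\Sigma\smallsetminus X$, there exists $s\in S_c\smallsetminus X$ with $Y(s)\cap Z=\emptyset$.

Suppose that no set is good. By transfinite recursion, we construct an increasing chain $(X^\alpha)_{\alpha<\omega_1}$ in $\cK$, elements $c_\alpha\in\cC$, and countable sets $Z_\alpha\subseteq X^{\alpha+1}\smallsetminus X^\alpha$, such that $Y(s)$ meets $Z_\alpha$ for every $s\in S_{c_\alpha}\smallsetminus X^\alpha$. Some $c$ equals $c_\alpha$ for uncountably many $\alpha$. The union of the chain has cardinality at most $\aleph_1$, so some $s\in S_c$ lies outside it. The countable set $Y(s)$ then meets uncountably many of the pairwise disjoint sets $Z_\alpha$, which is impossible.

Let $X_0$ be good. Choose the elements $s_c\in S_c\smallsetminus X_0$ one at a time, so that $Y(s_c)$ misses $Y(s_{c'})\smallsetminus X_0$ for every earlier $c'$. Then take $X_c\coloneqq X_0\cup Y(s_c)$.
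\end{proof}

The following result is the heart of the paper.

\begin{theorem}\label{thm:module}
Let $K$ be an algebraically closed field containing $k(S)$, and set $\cO\coloneqq K\llbracket x,y\rrbracket$ and $\wt\cO\coloneqq A_K\llbracket x,y\rrbracket$. Suppose that there is a flat $\wt\cO$-module $\wt M$ with $\wt M/\fm_A\wt M\cong M\otimes_B\cO$. Then $\cC$ lifts over $A'\coloneqq A_{K'}((x))$ for some algebraically closed field $K'\supseteq K$.
\end{theorem}

Note that $A'$ is an Artinian local ring that is faithfully flat over $A$, with maximal ideal $\fm_AA'$ and residue field $K'((x))$.

\begin{proof}
\textit{Step 1: Coordinates on $\wt M$.}
By Lemma \ref{lem:matlis}, we have $\Ext^1_{\wt\cO}(\wt M,\fm_A\wt\cO)=0$. Hence each coordinate of the natural map $M\otimes_B\cO\to(\cO^3)^J$ lifts to $\wt M$. We obtain an $\wt\cO$-linear lift
\[
\iota\colon\wt M\longrightarrow(\wt\cO^3)^J
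\]
of this map. Fix a basis of each $c\in\cC$, and hence of each $V_s$. Choose lifts in $\wt M$ of the standard basis vectors $e$ of $\Pi_0$, and of the elements $v\otimes u(\ell_s)$, where $s\in S$ and $v$ runs over the basis of $V_s$. Denote the images of these lifts under $\iota$ by $E_e$ and $U_{s,v}$, respectively.

\smallskip
\textit{Step 2: Choosing independent parameters.}
Let $\Sigma$ be a transcendence basis of $K$ over $k$ that contains $S$. For $X\subseteq\Sigma$, let $K_X$ be the algebraic closure of $k(X)$ in $K$. An element of $(\wt\cO^3)^J$ is \textsl{defined over $X$} if all its coefficients lie in $A_{K_X}$. Since there are only countably many coefficients, every element is defined over a countable set.

Let $\cK$ be the family of countable sets $X\subseteq\Sigma$ such that every $E_e$ is defined over $X$, and such that $U_{s,v}$ is defined over $X$ whenever $s\in X\cap S$. This family is stable under countable unions. It covers $\Sigma$, because any countable set can be enlarged to a member of $\cK$ in $\omega$ steps. Choose $X_0$, $X_c$, and $s_c$ as in Lemma \ref{lem:delta}.

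\smallskip
\textit{Step 3: Moving all incidences to one line.}
Take new indeterminates $\sigma$ and $\tau$. For each incident pair $(c,d)$, take a further set $\Sigma_{cd}$ of new indeterminates in bijection with $\Sigma\smallsetminus(X_c\cup X_d)$. Let $K'$ be an algebraic closure of the field generated over $K$ by all these indeterminates. For each $c\in\cC$, choose an embedding
\[
\varphi_c\colon K_{X_c}\longrightarrow K'
\]
that is the identity on $K_{X_0}$ and on $X_c\smallsetminus\{s_c\}$, and that sends $s_c$ to $\sigma$ if $c$ is a point and to $\tau$ if $c$ is a line.

Let $(c,d)$ be an incident pair. The fields $K_{X_c}$ and $K_{X_d}$ are algebraically independent over the algebraically closed field $K_{X_0}$, and so are linearly disjoint over it. The same holds for their images under $\varphi_c$ and $\varphi_d$. Thus $\varphi_c$ and $\varphi_d$ extend jointly to the compositum. We extend further to an embedding $\varphi_{cd}\colon K\to K'$ that maps $\Sigma\smallsetminus(X_c\cup X_d)$ bijectively onto $\Sigma_{cd}$. Define an $A$-algebra map
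\[
\theta_{cd}\colon\wt\cO\longrightarrow A',\qquad x\longmapsto x,\quad y\longmapsto[\sigma+\tau]\,x,
\]
by letting $\varphi_{cd}$ act on coefficients. We apply it to sequences entrywise, obtaining elements of $\Pi'\coloneqq(A'^3)^J$. Using $\varphi_c$ in the same way, we define $\theta_c$ on elements that are defined over $X_c$. On such elements we have $\theta_{cd}=\theta_c$. Similarly, $\theta_{cd}=\theta_d$ on elements defined over $X_d$.

Modulo $\fm_A$, the map $\theta_{cd}$ induces a map $B\to K'((x))$. It kills $y-(s_c+s_d)x$ but not $x$, so its kernel is $(\ell_{s_c}-\ell_{s_d})$. By Lemmas \ref{lem:fiber} and \ref{lem:flat}$(\ref{flat:nak})$, the module $\wt M\otimes_{\wt\cO,\theta_{cd}}A'$ is generated by the chosen lifts of the vectors $e$ and of the vectors $v\otimes u(\ell_r)$ with $r\ne s_c$. Applying $\iota$, we find that for the basis vector $v$ of $c$,
\begin{equation}\label{eq:relation}
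\theta_c(U_{s_c,v})\in\sum_{v'}A'\,\theta_d(U_{s_d,v'})+\sum_eA'\,\theta_{cd}(E_e)+\sum_{r\ne s_c,s_d}\ \sum_{v'}A'\,\theta_{cd}(U_{r,v'}).
\end{equation}

\smallskip
\textit{Step 4: Removing the error terms.}
We claim that the vectors in the last two sums of \eqref{eq:relation} can be killed for all incident pairs at once.

The vector $\theta_{cd}(E_e)$ depends only on $e$, because $E_e$ is defined over $X_0$. Next, for $r\ne s_c,s_d$, we show that the indeterminate $r'\coloneqq\varphi_{cd}(r)$ determines both $r$ and the vectors $\theta_{cd}(U_{r,v'})$. Suppose that the same $r'$ arises from two different incident pairs $(c,d)$ and $(c_1,d_1)$. The sets $\Sigma_{cd}$ are pairwise disjoint, so $r'$ lies in $\Sigma$. Thus in both cases $r=r'$, and
\[
r\in(X_c\cup X_d)\cap(X_{c_1}\cup X_{d_1}).
\]
By the disjointness in Lemma \ref{lem:delta}, either $r\in X_0$, or $r\in X_c$ and $c=c_1$, or $r\in X_d$ and $d=d_1$. In each case, $U_{r,v'}$ is defined over a set $X$ such that $\varphi_{cd}$ and $\varphi_{c_1d_1}$ agree on $K_X$, as required.

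The error terms for all incident pairs therefore form a single family $\cE$ in $\Pi'$, indexed by the vectors $e$ and the pairs $(r',v')$. Modulo $\fm_A$, its members are the standard basis vectors $e$ and the vectors $v'\otimes u(z_{r'}x)$, where
\[
z_{r'}=\begin{cases}\sigma+\tau-r'&\text{if $V_r$ is a point,}\\ r'&\text{if $V_r$ is a line.}\end{cases}
\]
The $r'$ are indeterminates different from $\sigma$ and $\tau$. Hence $\tau$ and the elements $z_{r'}$ are nonzero and pairwise distinct. By Lemma \ref{lem:vandermonde}, the reductions of the members of $\cE$, together with the vectors $v\otimes u(\tau x)$ for $v$ in a basis of $V$, are linearly independent over $K'((x))$.

The module $\Pi'$ is flat over the Artinian ring $A'$, and its reduction is $(K'((x))^3)^J$. By Lemma \ref{lem:flat}$(\ref{flat:free})$, there is an $A'$-linear map
\[
\psi\colon\Pi'\longrightarrow A'^3
\]
that vanishes on $\cE$, and whose reduction sends $v\otimes u(\tau x)$ to $v$ for every $v\in V$. This proves the claim.

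\smallskip
\textit{Step 5: The lifted configuration.}
For $c\in\cC$, let $\wt c\subseteq A'^3$ be the span of the vectors $\psi(\theta_c(U_{s_c,v}))$, where $v$ runs over the basis of $c$. Modulo $\fm_A$, the map $\theta_c$ sends $\ell_{s_c}$ to $(\sigma+\tau)x-\sigma x=\tau x$ if $c$ is a point, and also to $\tau x$ if $c$ is a line. Thus $\psi(\theta_c(U_{s_c,v}))$ reduces to $v$, and $\wt c$ is a free direct summand lifting $c$. Applying $\psi$ to \eqref{eq:relation} gives $\wt c\subseteq\wt d$ for every incident pair $(c,d)$.
\end{proof}

To pass from the module to the ring, we differentiate.

\begin{proof}[Proof of Theorem B$(ii)$]
Let $\wt R$ be a lift of $R=R_\cC$ over $A$. Lifting the elements of $S\cup\{x,y\}$ makes $\wt R$ an algebra over $A[S,x,y]$. Let $\LL$ be the cotangent complex of this algebra. Since $\wt R$ is flat over $A$, base change and Proposition \ref{prop:ring}$(\ref{ring:cot})$ give
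\begin{equation}\label{eq:cot}
\LL\Lotimes_{\wt R}R\cong M\otimes_BR.
\end{equation}

The residue field $\kappa$ is separable over $k(S)$, so $\widehat R$ has a coefficient field containing $k(S)$ \cite[Thm.\ 28.3]{Mat89}. Let $K$ be an algebraic closure of $\kappa$. We obtain a $B$-algebra map $R\to\cO=K\llbracket x,y\rrbracket$. View $\wt\cO=A_K\llbracket x,y\rrbracket$ as an $A[S,x,y]$-algebra via $s\mapsto[s]$. By \eqref{eq:cot}, the successive obstructions to lifting $\wt R\to\cO$ to an $A[S,x,y]$-algebra map $\wt R\to\wt\cO$ lie in the groups
\[
\Ext^1_\cO\bigl(M\otimes_B\cO,\ \fm_A^i\wt\cO/\fm_A^{i+1}\wt\cO\bigr).
\]
These vanish by Lemma \ref{lem:matlis}, so such a map exists.

Set $\wt M\coloneqq\LL\Lotimes_{\wt R}\wt\cO$. By \eqref{eq:cot}, we have $\wt M\Lotimes_{\wt\cO}\cO\cong M\otimes_B\cO$. Lemma \ref{lem:flat}$(\ref{flat:derived})$ shows that $\wt M$ is a flat $\wt\cO$-module, and Theorem \ref{thm:module} applies.
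\end{proof}

\subsection{From lifts of the configuration to lifts of the ring}
For the converse direction, we lift the local description in Lemma \ref{lem:local} one prime at a time, and then glue.

\begin{proof}[Proof of Theorem B$(i)$]
Let $(\wt c)_{c\in\cC}$ be a lift of $\cC$ over $A$. Let $\wt B$ be the localization of $A[S,x,y]$ at $(\fm_A,x,y)$. This is a Noetherian lift of $B$. Write $\wt B_P$ and $\wt Q$ for its localizations that lift $B_P$ and $Q$. Define $\wt\ell_s$, $\wt\Pi$, $\wt\Pi_0$, and $\wt C$ over $\wt B$ by the same formulas as before. Set $\wt V_s\coloneqq\wt c$ for $s\in S_c$, and $\wt H\coloneqq\bigoplus_s\wt V_s$. For each height one prime $P$ of $B$, define $\wt Z_P\subseteq\wt H$ by the equations \eqref{eq:Z}, now read in $A^3$.

We first show that $\wt H/\wt Z_P$ is a free $A$-module lifting $H/Z_P$. For each nonzero $z\in B/P$, we must check that the submodule $\sum_{\ell_s\equiv z}\wt V_s$ of $A^3$ is a direct summand lifting $\sum_{\ell_s\equiv z}V_s$. This is clear if the sum has at most one term. Otherwise, there are two cases:
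\begin{itemize}
\item $P=(x)$, and the sum runs over all $s$ such that $V_s$ is a point. The sum is then $A^3$, since the points span $V$.
\item $P=(y-(s+t)x)$, where $V_s$ is a point and $V_t$ is a line, and the sum is $\wt V_s+\wt V_t$. It equals $\wt V_t$ if $V_s\subseteq V_t$, and $A^3$ otherwise.
\end{itemize}

Now consider the natural map of flat $A$-modules
\[
\wt\delta\colon\wt H\otimes_A\wt Q\longrightarrow\bigoplus_P(\wt H/\wt Z_P)\otimes_A(\wt Q/\wt B_P).
\]
Since $C$ is flat, we have $C=\bigcap_PC_P$, and hence $D=\bigcap_PD_P$. By Lemma \ref{lem:local}, the reduction $\delta$ of $\wt\delta$ therefore has kernel $D$. We claim that $\delta$ is surjective. Indeed, for each $s$, the ring $B[1/\ell_s]$ is a principal ideal domain, so $Q\to\bigoplus_{P\ne(\ell_s)}Q/B_P$ is surjective. At the remaining prime $P=(\ell_s)$, the space $V_s$ maps to zero in $H/Z_P$. Summing over $s$ proves the claim. It follows that $\wt\delta$ is surjective, and that its kernel $\wt D$ is flat over $A$ with reduction $D$.

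Next, consider the map $\wt H\otimes_A\wt Q\to\wt C\otimes_{\wt B}\wt Q$ defined by the sequences $u(\wt\ell_s)$. We claim that it sends $\wt D$ into $\wt C$. Fix $P$, let $\wt\pi\in\wt B$ lift a generator of $P$, and set $I\coloneqq(\wt\pi,\fm_A)$. Since $p\in I$, a congruence $z\equiv z'\bmod I$ implies $z^{ap^m}\equiv z'^{ap^m}\bmod I^{m+1}$. Every power of $\wt\pi$ generates an ideal containing a power of $I$. Hence the image of $\wt Z_P$ in $\wt C$ is divisible by every power of $\wt\pi$, and so $\wt D$ maps into $\wt C_P$. The sequence
\[
0\longrightarrow\wt B\longrightarrow\wt Q\longrightarrow\bigoplus_P\wt Q/\wt B_P
\]
is exact, as one sees using the $\fm_A$-adic filtration. Since $\wt C$ is flat over $\wt B$, we get $\bigcap_P\wt C_P=\wt C$, which proves the claim.

The fiber product $\wt M\coloneqq\wt\Pi\times_{\wt C}\wt D$ is an extension of $\wt D$ by $\wt\Pi_0$. It is therefore flat over $A$, with reduction $\Pi\times_CD=M$. By Lemma \ref{lem:flat}$(\ref{flat:fiber})$, it is flat over $\wt B$. Thus $\Sym_{\wt B}(\wt M)$ is a lift of $\Sym_B(M)$ over $A$. Localizing and Henselizing gives a lift of $R_\cC$.
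\end{proof}

\section{Regular rings that do not lift}\label{sect:examples}
It remains to choose the configuration. The following computation is von Staudt's construction of addition, and appears in this form in \cite[\S3]{AZ17}.

\begin{lemma}\label{lem:staudt}
Let $\cC_p$ be the configuration of all points and lines defined over $\FF_p$. If $\cC_p$ lifts over a local ring $T$, then $pT=0$.
\end{lemma}

\begin{proof}
Two points of $\PP^2(T)$ with distinct reductions lie on a unique line, and two lines with distinct reductions meet in a unique point. After a change of coordinates, we may assume that $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, and $(1:1:1)$ lift to the points with the same coordinates. The same then holds for $(1:1:0)$.

Suppose that the lift of $(n:0:1)$ is $(n:0:1)$, where $n\ge0$ is an integer. The line joining this point to $(1:1:0)$ meets the line through $(1:1:1)$ and $(1:0:0)$ in $(n+1:1:1)$. The line joining that point to $(0:1:0)$ meets the line through $(0:0:1)$ and $(1:0:0)$ in $(n+1:0:1)$. Hence the lift of $(n+1:0:1)$ is $(n+1:0:1)$. By induction, $(p:0:1)=(0:0:1)$ in $\PP^2(T)$.
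\end{proof}

\begin{thmA}
For every perfect field $k$ of characteristic $p>0$ and every integer $n\ge2$, there exists an excellent Henselian regular local $k$-algebra of dimension $n$ that has no lift over any Noetherian local ring $A$ with residue field $k$ and $pA\neq0$.
\end{thmA}

\begin{proof}
Let $R_n$ be the Henselization of $R_{\cC_p}[z_3,\ldots,z_n]$ at $(x,y,z_3,\ldots,z_n)$. This ring is excellent and regular of dimension $n$, by Proposition \ref{prop:ring}. Suppose that $R_n$ has a lift $\wt R_n$ over a Noetherian local ring $A$ with $pA\ne0$. By Krull's intersection theorem, we have $p\notin\fm_A^i$ for some $i$. Replacing $A$ by $A/\fm_A^i$, we may assume that $A$ is Artinian.

Since $z_3,\ldots,z_n$ is a regular sequence in $R_n$, the quotient of $\wt R_n$ by lifts of these elements is flat over $A$. Thus $R_{\cC_p}$ lifts over $A$. By Theorem B$(ii)$ and Lemma \ref{lem:staudt}, the element $p$ vanishes in a faithfully flat $A$-algebra. This contradicts $pA\ne0$.
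\end{proof}

\begin{corC}
Suppose that $k$ is algebraically closed. For every integer $e\geq1$, there exists an excellent Henselian regular local $k$-algebra of dimension two that lifts over an Artinian local ring $A$ with residue field $k$ if and only if $p^eA=0$.
\end{corC}

\begin{proof}
An \textsl{incidence scheme} in the sense of \cite[Def.\ 1.2]{LV13} is a scheme over $\ZZ$ that parametrizes distinct labeled points and distinct labeled lines in $\PP^2$, with prescribed incidences and non-incidences, such that the first four points form the standard frame. For every closed point of a scheme $Y$ of finite type over $\ZZ$, there is an incidence scheme $X$ with a smooth morphism $X\to Y$ whose image contains that point \cite[Thm.\ 1.3 and \S2.1]{LV13}. Apply this to $Y=\Spec(\ZZ/p^e)$, and let $\cC$ be the configuration given by a $k$-point of $X$.

If $p^eA=0$, then this $k$-point lifts to an $A$-point of $X$, by smoothness. Hence $R_\cC$ lifts over $A$, by Theorem B$(i)$. Conversely, if $R_\cC$ lifts over $A$, then $\cC$ lifts over a faithfully flat local $A$-algebra $A'$, by Theorem B$(ii)$. After a change of coordinates, this lift is an $A'$-point of $X$. Thus $p^eA'=0$, and so $p^eA=0$.
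\end{proof}

The following standard observation shows that the examples could not have been of smaller dimension, and could not have been countable.

\begin{proposition}\label{prop:positive}
Let $R$ be a regular Noetherian $k$-algebra. If $\dim R\le1$, or if $R$ is countable, then $R$ lifts over every Artinian local ring with residue field $k$, and every lift over a quotient of such a ring extends.
\end{proposition}

\begin{proof}
By Popescu's theorem \cite{Pop86}, the complex $\LL_{R/k}$ is the flat module $\Omega_{R/k}$ in degree zero. This module has projective dimension at most one. In the first case, this holds because $R$ has global dimension at most one. In the second, it holds because $\Omega_{R/k}$ is flat and countably presented \cite{Jen66}. Hence the obstruction group $\Ext^2_R(\Omega_{R/k},R)$ vanishes.
\end{proof}

\begin{remark}\label{rem:split}
Let $R$ be any $k$-algebra with a Frobenius splitting $\phi$. The elements $(0,b)\in W_2(R)$ with $\phi(b)=0$ form an ideal, and the quotient of $W_2(R)$ by this ideal is a lift of $R$ over $W_2(k)$. This is Zdanowicz's construction \cite[\S3]{Zda18}, and it requires no finiteness hypothesis. The rings in Theorem A are regular, hence $F$-pure, but they are therefore not Frobenius split. In dimensions two and higher, Theorem A thus recovers, and strengthens, the existence of excellent regular rings that are not Frobenius split, which was first proved in \cite{DM23}.
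\end{remark}

\end{document}
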